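\documentclass[aps,pra,notitlepage,10pt,twocolumn,nofootinbib]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand*{\e}{\mathrm{e}}
\newcommand*{\dd}{\mathrm{d}}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\un}[1]{\,\mathrm{#1}}
\newcommand*{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{observation}{Observation}
\newtheorem*{lemma*}{Lemma}
\newcommand*\Paragraph[1]{\emph{#1.}---}
\begin{document}

\title{Existing interferometers bound deviations from the Schr\"odinger equation in a gravitational field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Schr\"odinger equation departs from classical dynamics only through the third and higher derivatives of the potential. In the field of Earth these terms are far too small to be seen in an interferometric phase, and a dedicated experiment with two source masses has been proposed to measure them. Here we show that they are already constrained by the contrast of existing interferometers. If probabilities are to stay positive, an anomalous phase must come with decoherence. We derive the optimal inequality between the two and prove that noise common to all atoms cannot supply this decoherence. We then classify the linear, time-local, velocity-independent modifications that contain no new dimensionful constant, which include the generalised Moyal brackets. For this class, with phases that add over atoms and sources, published data limit the deviation from the Schr\"odinger phase of a spherical source to below one percent. They fix the signal of the proposed experiment, $675\un{mrad}$, to within $8\un{mrad}$. Its classical alternative, the Poisson bracket, needs two hundred times more decoherence than the data allow.
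\end{abstract}

\maketitle

\Paragraph{Introduction}%
Matter waves fall as Newton's law predicts. This was first seen interferometrically with neutrons \cite{cow} and has been confirmed with atoms to seven parts in $10^9$ \cite{peters}. Such measurements do not by themselves single out the Schr\"odinger equation. In a potential that is at most quadratic, the Wigner function obeys the classical Liouville equation, so the Moyal bracket of quantum mechanics and the Poisson bracket of classical mechanics give the same fringes.

Pl\'avala, Nimmrichter, and Kleinmann \cite{pnk} therefore treat everything beyond the Poisson bracket as an unknown linear term and propose to measure it. They place two tungsten balls next to an atom interferometer so that the Poisson bracket gives no phase, whereas the Schr\"odinger equation gives $0.675\un{rad}$. They note that phase shifts in the field of Earth say little about the unknown term, and that the gravitational Aharonov--Bohm experiment \cite{overstreet} was designed to test a different hypothesis. The question has since gained weight, because a verification of the Schr\"odinger equation would, under further assumptions, imply that gravity can entangle \cite{plavala}. On the theoretical side, Schlegel \emph{et al.}\ \cite{schlegel} showed that noiseless Liouville evolution in the cubic part of the Newtonian potential gives the density matrix a negative eigenvalue. This leaves open which deviations become possible once noise is allowed, and how large they can be.

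Lower bounds on noise are known for models in which gravity is a classical field or cannot entangle \cite{ktm,oppenheim,fabiano}. Closest to our work, Altamirano \emph{et al.}\ \cite{altamirano} tested the model of Ref.~\cite{ktm} against the contrast of an atomic fountain with half a metre of arm separation \cite{kovachy}, with Earth as the source. We borrow this use of the data. It faces the objection that the fountain had a random phase in each run and is blind to noise that acts equally on all atoms \cite{stamper}. For systems with finitely many levels, it is also known that complete positivity links dephasing rates to frequency shifts \cite{oi}.

In this paper we bound the unknown term of Ref.~\cite{pnk} without assuming anything about the mediator of gravity. We first find the least decoherence that must accompany a given anomalous phase, and we answer the objection about common noise. We then show that, in the absence of a new length scale, an anomaly of third order in the arm separation requires decoherence of second order. On Earth this gains a factor of about $10^7$, the ratio of the radius of Earth to the arm separation. As a result, existing data determine the outcome of the proposed experiment to about one percent for this class of theories.

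\Paragraph{General time evolution and positivity}%
As in Ref.~\cite{pnk}, we consider a particle on a line with Hamiltonian $H=p^2/2m+V(x)$ and a linear, time-local evolution that maps density matrices to density matrices. We assume that the unknown term, like the Newtonian force, changes only the momentum and does so independently of the velocity. It is then a convolution in the momentum argument of the Wigner function, or equivalently a multiplication of $\rho(x,y)=\langle x|\hat\rho|y\rangle$,
\begin{equation}\label{eq:evolution}
\partial_t\rho(x,y)=\frac{1}{i\hbar}\langle x|[\hat H,\hat\rho]|y\rangle-\psi(x,y)\rho(x,y).
\end{equation}
We write $\psi=\Gamma-i\delta$ with real continuous functions $\Gamma$ and $\delta$. Hermiticity and normalisation make $\Gamma$ symmetric, $\delta$ antisymmetric, and $\psi(x,x)=0$.

For narrow wave packets held at $x$ and $y$, the coherence decays at the rate $\Gamma$ and its phase grows at the rate $\omega_Q+\delta$. The Moyal and Poisson brackets give the phase rates
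\begin{equation}
\omega_Q=\frac{V(y)-V(x)}{\hbar},\quad
\omega_C=\frac{y-x}{\hbar}V'\Big(\frac{x+y}{2}\Big).
\end{equation}
Thus $\delta$ is the deviation from the Schr\"odinger phase rate, and the Poisson bracket has $\delta=\omega_C-\omega_Q$. In the notation of Ref.~\cite{pnk}, the unknown term is $\mathcal G_H=[i(\omega_Q-\omega_C)-\psi]\rho$. Equation~\eqref{eq:evolution} includes the generalised brackets \cite{pk}, in which the terms of the Moyal series carry free coefficients, together with arbitrary position decoherence.

Positivity of $\hat\rho(t)$ implies that for any finite set of points
\begin{equation}\label{eq:admissible}
\sum_{j,k}\bar c_jc_k\,\psi(x_j,x_k)\le0\quad\text{whenever}\quad\sum_jc_j=0 .
\end{equation}
We call such kernels \emph{admissible}. The derivation in Appendix~\ref{app:positivity} keeps the kinetic energy and does not assume complete positivity. We say that the evolution has \emph{Newtonian mean force and diffusion $\Lambda$} if $\Lambda$ is continuous and, locally uniformly in $z$,
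\begin{equation}
\delta(z,z+s)=o(s),\quad\Gamma(z,z+s)=\Lambda(z)s^2+o(s^2).
\end{equation}
Here $\hbar^2\Lambda$ is the momentum diffusion coefficient.

\begin{observation}\label{obs:dido}
For every admissible kernel and all points $x_0,\dots,x_N$,
\begin{multline}\label{eq:chain}
\Big|\sum_{j=1}^N\delta(x_{j-1},x_j)-\delta(x_0,x_N)\Big|\\
\le\frac2\pi\Big(\sum_{j=1}^N\sqrt{\Gamma(x_{j-1},x_j)}\Big)^2 .
\end{multline}
If the evolution has Newtonian mean force and diffusion $\Lambda$, then
\begin{equation}\label{eq:dido}
|\delta(x,y)|\le\frac2\pi\Big(\int_x^y\sqrt{\Lambda(z)}\,\dd z\Big)^2 .
\end{equation}
For every continuous $\Lambda\ge0$ and all $x<y$, some evolution of Lindblad form attains equality in Eq.~\eqref{eq:dido}.
\end{observation}

The proof, also in Appendix~\ref{app:positivity}, is geometric. An admissible kernel defines a curve in a Hilbert space. Decoherence measures the length of this curve, and the anomalous phase measures the area between the curve and its chord. Equation~\eqref{eq:dido} is then Dido's isoperimetric inequality, in the spirit of the isoholonomic problem for geometric phases \cite{montgomery}.

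For example, the proposal \cite{pnk} has $y-x=10\un{cm}$ and $\omega_Q=0.152\un{rad/s}$. With Newtonian mean force, a null result is possible only if $\Lambda>23\un{m^{-2}s^{-1}}$ somewhere between the arms.

\Paragraph{Interferometers with many atoms}%
The contrast of an atomic cloud in a single run does not bound $\Gamma$, because a random phase shared by all atoms leaves it unchanged \cite{stamper}. We therefore let $n$ atoms at $X=(x_1,\dots,x_n)$ evolve as in Eq.~\eqref{eq:evolution}, with an admissible kernel $\psi_n=\Gamma_n-i\delta_n$ and $\psi_1=\psi$. Similarly to Ref.~\cite{nh}, we require that (i) $\psi_n(X,Y)$ is unchanged when the same permutation is applied to $X$ and $Y$, and (ii) a localised atom does not affect the others, $\psi_{n+1}((X,z),(Y,z))=\psi_n(X,Y)$. We call such a family a \emph{theory}. The noise may be correlated between the atoms in any way.

Two rates are insensitive to common phase noise. The first is
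\begin{equation}
\Gamma_c(x,y)=\tfrac12\Gamma_2\big((x,y),(y,x)\big).
\end{equation}
The mean squared contrast of single runs decays as $\e^{-2\Gamma_ct}$, and $\Gamma_c=\Gamma$ for independent atoms. The second is the closure rate
\begin{equation}
\Delta=\delta_{N+1}\big((x_0,\dots,x_N),(x_1,\dots,x_N,x_0)\big).
\end{equation}
It compares, within the same run, the summed phases of $N$ adjacent narrow interferometers with the phase of the wide interferometer that spans them. The Schr\"odinger equation gives $\Delta=0$ for every potential. The Poisson bracket gives $\Delta\to\omega_Q-\omega_C$ for fine chains, which is the quantity isolated in Ref.~\cite{pnk}.

We say that the phases \emph{add over atoms} if $\delta_n(X,Y)=\sum_i\delta(x_i,y_i)$. This holds for the Poisson bracket and for all generalised brackets, whatever decoherence $\Gamma_n$ is added to them. In that case $|\Delta|$ is the left-hand side of Eq.~\eqref{eq:chain}.

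\begin{observation}\label{obs:many}
In every theory the kernel $\Gamma_c$ is admissible and
\begin{equation}\label{eq:closure}
|\Delta|\le\frac2\pi\Big(\sum_{j=1}^N\sqrt{\Gamma_c(x_{j-1},x_j)}\Big)^2 .
\end{equation}
If the phases add over atoms, then there is a kernel $\Gamma'\le\Gamma_c$ such that $\Gamma'-i\delta$ is admissible.
\end{observation}

We prove this in Appendix~\ref{app:many}. Common noise can thus escape a contrast measurement, but it cannot support a nonzero closure rate. In particular, Ref.~\cite{stamper} points out that noise which preserves the exchange symmetry of bosons leaves the contrast intact. Such theories have $\Gamma_c=0$ and hence $\Delta=0$ exactly. The proof shows that on fixed arms they act, in each run, as an ordinary potential.

\Paragraph{Spherical source masses}%
Let the arms lie at distances $x<y$ on a ray from the centre of a spherical mass $M$. Then $V(x)=-\hbar\kappa/x$, where $\kappa=GMm/\hbar$ has the dimension of a velocity. Suppose that the kernels depend only on this potential and on the positions, with no new dimensionful constant. By dimensional analysis, each $\psi_n$ is then $\kappa$ times a universal function that is homogeneous of degree $-1$ in the positions. We call such kernels and theories \emph{scale free}.

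The generalised brackets have this property. If the $k$th term of the Moyal series is multiplied by a number $a_k$, with the sequence $a_k$ bounded, then
\begin{equation}
\delta=\frac{4\kappa}{x+y}\sum_{k\ge1}(a_k-1)\Big(\frac{y-x}{y+x}\Big)^{2k+1}.
\end{equation}
The minimal decoherence rate of the classical-channel model, $\kappa(y-x)^2/x^3$ at small separation \cite{ktm,altamirano}, scales in the same way. With $w=\ln(y/x)$, any scale-free kernel has the form
\begin{equation}\label{eq:hf}
\Gamma=\frac{\kappa}{\sqrt{xy}}\,h(w),\qquad\delta=\frac{\kappa}{\sqrt{xy}}\,f(w).
\end{equation}
In Appendix~\ref{app:scalefree} we determine all functions $h$ and $f$ that positivity allows.

\begin{observation}\label{obs:class}
A scale-free kernel is admissible if and only if there are a real number $a$ and a finite positive measure $\mu$ on $\RR$ such that
\begin{equation}\label{eq:class}
\begin{split}
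h(w)&=\int\big[\cosh(w/2)-\cos\xi w\big]\,\dd\mu(\xi),\\
f(w)&=2a\sinh(w/2)+\int\sin\xi w\,\dd\mu(\xi).
\end{split}
\end{equation}
Among these kernels, those with the phase of the Poisson bracket have a pointwise smallest $\Gamma$. Its diffusion is $\Lambda(x)=\gamma_C\,\kappa/x^3$ with
\begin{equation}\label{eq:gammaC}
\gamma_C=\frac{2\beta(2)}{\pi^2}+\frac{48\beta(4)}{\pi^4}=0.6729\ldots,
\end{equation}
where $\beta(k)=\sum_{l\ge0}(-1)^l(2l+1)^{-k}$.
\end{observation}

Radial Liouville evolution can therefore be made a valid quantum evolution by adding noise. The noise needed is of the order of the gravity gradient $V''$, although the phase anomaly only begins with $V'''$.

To connect with experiments we need two numbers, which we define as averages because the arm separation in a fountain changes with time. Let $h_c$ be the function that represents $\Gamma_c$ as in Eq.~\eqref{eq:hf}. For $0<w_0,w_1\le1$ put
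\begin{equation}\label{eq:data}
\gamma=\frac{3}{w_0^3}\int_0^{w_0}\!h_c\,\dd w,\quad
\eta=\frac{\int_0^{w_1}f\,\dd w}{\int_0^{w_1}2\sinh(w/2)\,\dd w}.
\end{equation}
The number $\gamma$ measures the contrast loss of one interferometer, and $\eta$ is the relative phase anomaly of another. Both can be measured at very small $w$, where the field is almost uniform. They nevertheless control the dynamics at all separations, which is our main result.

\begin{observation}\label{obs:main}
In every scale-free theory and for every chain $x=x_0<\dots<x_N=y$,
\begin{equation}\label{eq:mainA}
|\Delta|\le\frac{8\gamma}{\pi}\,\kappa\Big(\frac{1+Nw_0}{\sqrt x}-\frac1{\sqrt y}\Big)^2 .
\end{equation}
If the phases add over atoms, then for all $x<y$
\begin{equation}\label{eq:mainB}
|\delta(x,y)|\le\frac{8\gamma}{\pi}\,\kappa\Big(\frac1{\sqrt x}-\frac1{\sqrt y}\Big)^2+\zeta\,\frac\kappa x ,
\end{equation}
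where $\zeta=|\eta|+\gamma(w_1+2w_0^2/w_1)$. The constant $8/\pi$ cannot be lowered.
\end{observation}

The proof is in Appendix~\ref{app:main}. It needs no expansion of the unknown kernel in the arm separation and no assumption on the mean force. The first term in Eq.~\eqref{eq:mainB} equals $(8\gamma/\pi)\,\omega_Q\tanh(w/4)$, so it never exceeds the fraction $8\gamma/\pi$ of the Schr\"odinger phase rate.

\Paragraph{Experimental parameters}%
Observations~\ref{obs:dido} to~\ref{obs:main} are exact. To extract $\gamma$ and $\eta$ from data we use the two-arm approximation of Ref.~\cite{pnk}, in which the rates are integrated along the trajectories of narrow wave packets. As in Ref.~\cite{altamirano}, we treat the laser pulses as instantaneous and Earth as a sphere, for which we take $R=6371\un{km}$ and $GM/R^3=1.54\times10^{-6}\un{s^{-2}}$. We neglect the height of the apparatus compared with $R$. We also assume that the detected atoms are a fair sample and that laboratory masses and technical noise do not raise the contrast.

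Kovachy \emph{et al.}\ \cite{kovachy} separated $^{87}$Rb wave packets vertically to $s_0=54\un{cm}$ in a time $T=1.04\un{s}$ and recombined them in the same time. They report a contrast of $28\%$, and we use $c\ge0.25$ to leave a margin. Since $w$ rises linearly to $w_0=s_0/R=8.5\times10^{-8}$ and then falls back to zero,
\begin{equation}\label{eq:fountain}
-\ln c\ge\int_0^{2T}\!\Gamma_c\,\dd t=\frac{2Ts_0^2}{3}\frac{GMm}{\hbar R^3}\,\gamma=426\,\gamma .
\end{equation}
Peters \emph{et al.}\ \cite{peters} used caesium with an arm separation of about $1\un{mm}$, so that $w_1\approx2\times10^{-10}$. The phase agreed with the acceleration of a falling macroscopic body to $7\times10^{-9}$, and we only use $|\eta|<10^{-7}$. Together these give
\begin{equation}\label{eq:numbers}
\gamma<3.3\times10^{-3},\qquad\zeta<10^{-6}.
\end{equation}
For a scale-free theory whose phases add over atoms, Eq.~\eqref{eq:mainB} now reads
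\begin{equation}\label{eq:percent}
|\delta|\le0.0085\,\omega_Q\tanh(w/4)+10^{-6}\kappa/x
\end{equation}
for every spherical source and every radial arm separation. By Observations~\ref{obs:many} and~\ref{obs:class}, the Poisson bracket would need $\gamma>0.672$. The contrast of the fountain would then have been below $\e^{-286}$.

We now apply the bound to the proposal \cite{pnk}. We assume that the phases of different sources add, as they do for every bracket that is linear in $H$. A caesium atom is placed between balls of $20\un{g}$ and $40\un{g}$, so that $\kappa_1=0.280\un{cm/s}$ and $\kappa_2=2\kappa_1$. Their centres are at distances $d_1=5.93\un{cm}$ and $d_2=\sqrt2\,d_1$ from the midpoint of the arms. The half-separation $z$ grows linearly to $Z=5\un{cm}$ in $1.67\un{s}$, is held for $4\un{s}$, and returns to zero in $1.67\un{s}$. Equation~\eqref{eq:mainB} involves $J_i(z)=[(d_i-z)^{-1/2}-(d_i+z)^{-1/2}]^2$, whose average over a ramp is
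\begin{equation}
\bar J_i=\frac2Z\Big[\artanh\frac{Z}{d_i}-\arcsin\frac{Z}{d_i}\Big].
\end{equation}
In units of $\mathrm{cm}^{-1}$ and rounded up, $J_1(Z)=0.540$, $J_2(Z)=0.073$, $\bar J_1=0.092$, and $\bar J_2=0.020$. Hence $\sum_i\kappa_i\int J_i\,\dd t<0.9$, and also $\sum_i\kappa_i\int\dd t/(d_i-z)<4$. The phase $\phi$ caused by the two balls therefore differs from its Schr\"odinger value $\phi_Q=0.675\un{rad}$ by
\begin{equation}\label{eq:prediction}
|\phi-\phi_Q|\le2.3\,\gamma+4\,\zeta<8\un{mrad}.
\end{equation}
This is more than eighty times smaller than the gap between the two hypotheses that the experiment was designed to separate. The bound is linear in $\gamma$, so a correction to the model of Earth or of the pulses changes it only in proportion. At equal contrast, larger fountains improve it as $1/(mTs_0^2)$.

\Paragraph{Probing gravity beyond scale-free models}%
The Poisson bracket is excluded even if the noise is not scale free. Suppose that the phases add over atoms, that $\delta=\epsilon(\omega_C-\omega_Q)$ with an unknown fraction $\epsilon$, and that $\Gamma_c(r,r+s)$ does not increase with the distance $r$ from Earth for any fixed $s$. This allows, for example, any uniform background noise. By the first inequality in Eq.~\eqref{eq:fountain}, at some instant of the fountain sequence the separation $s>0$ satisfies $\Gamma_c\le3.3\times10^{-3}\kappa s^2/R^3$. We apply Eq.~\eqref{eq:closure} to a chain that climbs from there in $\lfloor R/s\rfloor$ steps of length $s$. No such state has to be prepared; the theory only has to assign it positive probabilities. Since
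\begin{equation}\label{eq:poisson}
\omega_Q-\omega_C=\frac{\kappa\,(y-x)^3}{xy\,(x+y)^2},
\end{equation}
we have $|\Delta|=|\epsilon|\kappa/18R$ up to relative corrections of order $10^{-6}$. The right-hand side of Eq.~\eqref{eq:closure} is at most $(2/\pi)\,3.3\times10^{-3}\kappa/R$. Hence $|\epsilon|<0.04$.

One may also ask whether it matters that Earth is extended. Suppose that each mass element adds its own scale-free diffusion, $\kappa(\gamma_\parallel\cos^2\vartheta+\gamma_\perp\sin^2\vartheta)/r^3$ with $\gamma_\parallel,\gamma_\perp\ge0$. Here $r$ is the distance to the element and $\vartheta$ is its angle from the vertical. Averaged over any spherically symmetric density, the harmonic functions $1/r$ and $(3\cos^2\vartheta-1)/r^3$ give $1/R$ and $2/R^3$. By convexity the average of $1/r^3$ is at least $1/R^3$, and so is that of $\cos^2\vartheta/r^3$. Treating Earth as a single source thus underestimates the diffusion in such models.

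Some possibilities remain open. A theory with a new length could deviate at centimetre distances from a source and not at the radius of Earth. It must still obey Observations~\ref{obs:dido} and~\ref{obs:many}, but the fountain data do not bound its noise. A regularised force law, as in the Tilloy--Di\'osi model \cite{td}, also contains a length and is not covered by Eq.~\eqref{eq:prediction}. A random potential with skewed statistics has phases that do not add over atoms. It can shift the fringe averaged over many runs, although its closure rate is zero. Finally, we have not treated nonlinear, velocity-dependent, or non-Markovian evolutions. These are the alternatives for which a dedicated experiment is most informative.

In summary, positivity ties every anomalous gravitational phase of the form considered here to a definite amount of decoherence. Without a new length scale, the contrast already observed in the field of Earth leaves room for deviations from the Schr\"odinger equation of only about one percent, including at arm separations where the Poisson and Moyal brackets differ strongly.

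\begin{thebibliography}{99}
\bibitem{cow} R. Colella, A. W. Overhauser, and S. A. Werner, Phys. Rev. Lett. \textbf{34}, 1472 (1975).
\bibitem{peters} A. Peters, K. Y. Chung, and S. Chu, Nature \textbf{400}, 849 (1999).
\bibitem{pnk} M. Pl\'avala, S. Nimmrichter, and M. Kleinmann, Probing the nonclassical dynamics of a quantum particle in a gravitational field, arXiv:2502.03489.
\bibitem{overstreet} C. Overstreet, P. Asenbaum, J. Curti, M. Kim, and M. A. Kasevich, Science \textbf{375}, 226 (2022).
\bibitem{plavala} M. Pl\'avala, Existing experiments suffice to indirectly verify the quantum essence of gravity, arXiv:2508.03052.
\bibitem{schlegel} S. Schlegel, A. Kumar, T. Paterek, and B. Daki\'c, Gravitational entanglement in optomechanics: Distinguishing classical and quantum models, arXiv:2605.20330.
\bibitem{ktm} D. Kafri, J. M. Taylor, and G. J. Milburn, New J. Phys. \textbf{16}, 065020 (2014).
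\bibitem{oppenheim} J. Oppenheim, C. Sparaciari, B. \v{S}oda, and Z. Weller-Davies, Nat. Commun. \textbf{14}, 7910 (2023).
\bibitem{fabiano} G. Fabiano, T. Fujita, A. Matsumura, and D. Carney, Minimal noise in non-quantized gravity, arXiv:2603.26075.
\bibitem{altamirano} N. Altamirano, P. Corona-Ugalde, R. B. Mann, and M. Zych, Gravity is not a pairwise local classical channel, arXiv:1612.07735.
\bibitem{kovachy} T. Kovachy \emph{et al.}, Nature \textbf{528}, 530 (2015).
\bibitem{stamper} D. M. Stamper-Kurn, G. E. Marti, and H. M\"uller, Verifying quantum superpositions at metre scales, arXiv:1607.01454.
\bibitem{oi} D. Oi and S. Schirmer, Fundamental speed limits on quantum coherence and correlation decay, arXiv:1109.0954.
\bibitem{pk} M. Pl\'avala and M. Kleinmann, Phys. Rev. A \textbf{108}, 052212 (2023).
\bibitem{montgomery} R. Montgomery, Commun. Math. Phys. \textbf{128}, 565 (1990).
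\bibitem{nh} S. Nimmrichter and K. Hornberger, Phys. Rev. Lett. \textbf{110}, 160403 (2013).
\bibitem{td} A. Tilloy and L. Di\'osi, Phys. Rev. D \textbf{93}, 024026 (2016).
\bibitem{bcr} C. Berg, J. P. R. Christensen, and P. Ressel, \emph{Harmonic Analysis on Semigroups} (Springer, 1984), Chap.~3.
\bibitem{definetti} R. L. Hudson and G. R. Moody, Z. Wahrscheinlichkeitstheorie verw. Geb. \textbf{33}, 343 (1976); C. M. Caves, C. A. Fuchs, and R. Schack, J. Math. Phys. \textbf{43}, 4537 (2002).
\bibitem{bargmann} V. Bargmann, J. Math. Phys. \textbf{5}, 862 (1964).
\bibitem{lamperti} J. Lamperti, Trans. Am. Math. Soc. \textbf{104}, 62 (1962).
\end{thebibliography}

\onecolumngrid
\appendix

\section{Derivation of Equation~\eqref{eq:admissible} and Observation~\ref{obs:dido}}\label{app:positivity}

Let $c$ be a smooth function of compact support with $\int c=0$. Choose a smooth, compactly supported, normalised wave function $\chi$ that equals a nonzero constant $\chi_0$ on the support of $c$, so that $\langle c|\chi\rangle=0$. For $\hat\rho(0)=|\chi\rangle\langle\chi|$, the quantity $\langle c|\hat\rho(t)|c\rangle$ is nonnegative and vanishes at $t=0$. Its initial derivative is therefore nonnegative. The commutator in Eq.~\eqref{eq:evolution} does not contribute to this derivative, because each of its two terms contains $\langle c|\chi\rangle$ or its conjugate. What remains is
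\begin{equation}
-|\chi_0|^2\iint\bar c(x)\,\psi(x,y)\,c(y)\,\dd x\,\dd y\ge0 .
\end{equation}
Taking $c$ to be a sum of narrow bumps with weights $c_j$ and using the continuity of $\psi$ gives Eq.~\eqref{eq:admissible}. The same argument applies to $n$ atoms.

Next we recall the standard representation of such kernels \cite{bcr}. Inner products are linear in the second argument. Fix a point $o$. The kernel $\psi(x,o)+\psi(o,y)-\psi(x,y)$ is positive semidefinite, as one sees by adding $o$ with weight $-\sum_jc_j$ in Eq.~\eqref{eq:admissible}. It thus equals $\ip{u(x)}{u(y)}$ for vectors $u(x)$ in a Hilbert space, and with $U(x)=\delta(o,x)$ we get
\begin{equation}\label{eq:curve}
\Gamma(x,y)=\tfrac12\|u(x)-u(y)\|^2,\qquad\delta(x,y)=\im\ip{u(x)}{u(y)}+U(y)-U(x).
\end{equation}
Conversely, any continuous $u$ and real continuous $U$ define an admissible kernel, because the sum in Eq.~\eqref{eq:admissible} then equals $-\|\sum_jc_ju(x_j)\|^2$. The evolution has Lindblad form, with the additional potential $\hbar U$ and with the complex conjugates of the components of $u(\hat x)$ as Lindblad operators. Adding a constant vector to $u$ only changes $U$.

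We use the following form of Dido's inequality.

\begin{lemma*}
For vectors $u_0,\dots,u_N$ in a complex Hilbert space, with $\ell=\sum_j\|u_j-u_{j-1}\|$,
\begin{equation}\label{eq:lemma}
\Big|\sum_{j=1}^N\im\ip{u_{j-1}}{u_j}-\im\ip{u_0}{u_N}\Big|\le\frac{\ell^2}{\pi}.
\end{equation}
\end{lemma*}
\begin{proof}
Adding a vector $b$ to all $u_j$ changes both the sum and the subtracted term by $\im\ip{b}{u_N-u_0}$. We may therefore assume $u_N=-u_0$, so that $\im\ip{u_0}{u_N}=0$, and also $\ell>0$. Let $v(t)$, $0\le t\le\ell$, run along the polygon $u_0,\dots,u_N$ with unit speed. The integral of $\im\ip{v}{\dot v}$ along the $j$th edge is $\im\ip{u_{j-1}}{u_j}$. Since $v(\ell)=-v(0)$, we can expand $v$ and $\dot v$ in the functions $\e^{i\pi kt/\ell}$ with odd $k$, which gives $\int\|v\|^2\le(\ell/\pi)^2\int\|\dot v\|^2$. The Cauchy--Schwarz inequality yields $|\int\ip{v}{\dot v}|\le(\ell/\pi)\int\|\dot v\|^2=\ell^2/\pi$.
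\end{proof}

Equation~\eqref{eq:chain} follows by putting $u_j=u(x_j)$, because $U$ cancels and $\ell=\sum_j\sqrt{2\Gamma(x_{j-1},x_j)}$. Now divide $[x,y]$ into $N$ equal steps and let $N\to\infty$. The sum of the $\delta(x_{j-1},x_j)$ tends to zero and the sum of the square roots tends to $\int_x^y\sqrt\Lambda$. This is Eq.~\eqref{eq:dido}.

For the case of equality let $\ell=\int_x^y\sqrt{2\Lambda}$. If $\ell=0$, take $u(z)=\int_x^z\sqrt{2\Lambda}$ and $U=0$. Otherwise put
\begin{equation}
\theta(z)=\frac\pi\ell\int_x^z\sqrt{2\Lambda},\qquad u=\frac\ell\pi\,\e^{i\theta},\qquad U=-\frac{\ell^2}{\pi^2}\,\theta .
\end{equation}
With $\alpha=\theta(z')-\theta(z)$, Eq.~\eqref{eq:curve} gives $\Gamma(z,z')=(\ell/\pi)^2(1-\cos\alpha)$ and $\delta(z,z')=(\ell/\pi)^2(\sin\alpha-\alpha)$. This evolution has Newtonian mean force and diffusion $\Lambda$. Between $x$ and $y$ we have $\alpha=\pi$, so $|\delta|=\ell^2/\pi$, which is the right-hand side of Eq.~\eqref{eq:dido}.

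\section{Derivation of Observation~\ref{obs:many}}\label{app:many}

We use two known theorems. Schoenberg's theorem \cite{bcr} states that a Hermitian kernel $\psi$ satisfies Eq.~\eqref{eq:admissible} if and only if $\e^{-t\psi}$ is positive semidefinite for all $t>0$. The quantum de Finetti theorem \cite{definetti} concerns permutation-invariant density matrices $\varrho_n$ on $(\mathbb C^d)^{\otimes n}$, $n\ge1$, each of which is the partial trace of the next. It states that $\varrho_n=\EE[\varrho^{\otimes n}]$ for a random density matrix $\varrho$ on $\mathbb C^d$.

Fix $t>0$ and a set of $d$ positions that contains $x_0,\dots,x_N$. On this set define $\varrho_n(X,Y)=d^{-n}\e^{-t\psi_n(X,Y)}$. These are density matrices by Schoenberg's theorem. They are permutation invariant by (i) and compatible under partial traces by (ii). With $C=d\varrho$ we obtain
\begin{equation}\label{eq:definetti}
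\e^{-t\psi_n(X,Y)}=\EE\prod_{i=1}^nC(x_i,y_i).
\end{equation}
Thus $C(x,y)$ is the complex fringe amplitude of a single run, with the Schr\"odinger phase removed. From $\EE\,C(x,x)=\EE\,C(x,x)^2=1$ we get $C(x,x)=1$ almost surely, so $C(x_j,x_k)=\ip{b_j}{b_k}$ with random unit vectors $b_j$. For $n=2$, Eq.~\eqref{eq:definetti} gives
\begin{equation}
\EE\,|C(x,y)|^2=\e^{-2t\Gamma_c(x,y)} .
\end{equation}
The left-hand side is positive semidefinite by the Schur product theorem, so $\Gamma_c$ is admissible by Schoenberg's theorem.

Define $u_0=b_0$ and $u_j=\ip{b_j}{u_{j-1}}\,b_j$. Each $\ip{u_{j-1}}{u_j}$ is real, and $\|u_j-u_{j-1}\|^2\le1-|C(x_{j-1},x_j)|^2$. Moreover, $\ip{u_N}{u_0}$ is the Bargmann invariant \cite{bargmann} $B=C(x_0,x_1)\cdots C(x_{N-1},x_N)\,C(x_N,x_0)$. The Lemma and Minkowski's inequality give
\begin{equation}
|\im\EE B|\le\frac1\pi\,\EE\Big(\sum_j\sqrt{1-|C(x_{j-1},x_j)|^2}\Big)^2\le\frac1\pi\Big(\sum_j\sqrt{1-\e^{-2t\Gamma_c(x_{j-1},x_j)}}\Big)^2 .
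\end{equation}
By Eq.~\eqref{eq:definetti}, $\im\EE B=t\Delta+O(t^2)$. Dividing by $t$ and letting $t\to0$ proves Eq.~\eqref{eq:closure}.

If the evolution preserves bosonic exchange symmetry, then $\psi_2(X,Y)$ is symmetric in the two entries of $Y$ alone. Hence $\Gamma_c=0$ and $|C|=1$ almost surely. All $b_j$ are then parallel, and $C(x,y)=\e^{i\theta(y)-i\theta(x)}$ is the phase factor of a random potential, as stated in the main text.

It remains to construct $\Gamma'$. For real, finitely supported functions $p,q$ with sum zero, put
\begin{equation}
Q(p)=-\sum_{x,y}p(x)p(y)\Gamma(x,y),\qquad\sigma(p,q)=\sum_{x,y}p(x)q(y)\delta(x,y).
\end{equation}
Inserting $c=p\pm iq$ shows that Eq.~\eqref{eq:admissible} is equivalent to $Q(p)+Q(q)\ge2|\sigma(p,q)|$ for all $p,q$. Let $Q_2$ and $\sigma_2$ be the corresponding forms for $\psi_2$. Let $\mathcal F(p)$ be the set of real, finitely supported functions of two positions whose first marginal is $p$ and whose second marginal is $-p$. Writing $1_x$ for the indicator of a point, we have $1_{(y,x)}-1_{(x,y)}\in\mathcal F(1_y-1_x)$, so by linearity $\mathcal F(p)$ is never empty. Define
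\begin{equation}\label{eq:quotient}
Q'(p)=\tfrac12\inf_{P\in\mathcal F(p)}Q_2(P),\qquad\Gamma'(x,y)=\tfrac12Q'(1_y-1_x).
\end{equation}
The sets $\mathcal F(p)$ are the cosets of the subspace $\mathcal F(0)$. The infimum is therefore the squared length, with respect to the positive semidefinite form $Q_2$, of the component of $P$ orthogonal to $\mathcal F(0)$. Hence $Q'$ is a positive semidefinite quadratic form, and polarisation gives $Q'(p)=-\sum p(x)p(y)\Gamma'(x,y)$. The choice $P=1_{(y,x)}-1_{(x,y)}$ has $Q_2(P)=4\Gamma_c(x,y)$, so $\Gamma'\le\Gamma_c$. Since $\sqrt{\Gamma'}$ obeys the triangle inequality, this also shows that $\Gamma'$ is continuous.

If the phases add over atoms, then $\sigma_2(P,\tilde P)=\sigma(p,q)+\sigma(-p,-q)=2\sigma(p,q)$ for all $P\in\mathcal F(p)$ and $\tilde P\in\mathcal F(q)$. Admissibility of $\psi_2$ gives $Q_2(P)+Q_2(\tilde P)\ge4|\sigma(p,q)|$. Taking infima, we find $Q'(p)+Q'(q)\ge2|\sigma(p,q)|$, so $\Gamma'-i\delta$ is admissible. Equation~\eqref{eq:quotient} also shows that $\Gamma'$ is scale free whenever $\Gamma_2$ is.

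\section{Derivation of Observation~\ref{obs:class}}\label{app:scalefree}

We set $\kappa=1$. By homogeneity, any finite set of points can be moved outside the source, so Eq.~\eqref{eq:admissible} holds on all of $(0,\infty)$. We pass to logarithmic coordinates, as is customary for self-similar processes \cite{lamperti}.

Take $u$ from Eq.~\eqref{eq:curve}. Continuity and homogeneity give $\|u(x)-u(y)\|\le Kx^{-1/2}$ for $x\le y\le2x$, with a constant $K$. Summing over dyadic intervals gives the same bound, with a larger constant, for all $y\ge x$. Hence $u(z)$ converges as $z\to\infty$, and we shift $u$ so that the limit is zero. Then
\begin{equation}
\ip{u(x)}{u(y)}=\lim_{z\to\infty}\ip{u(x)-u(z)}{u(y)-u(z)}=\lim_{z\to\infty}\big[\psi(x,z)+\psi(z,y)-\psi(x,y)\big]
\end{equation}
is homogeneous of degree $-1$. So $\sqrt{xy}\,\ip{u(x)}{u(y)}$ is a continuous positive definite function of $w=\ln(y/x)$. By Bochner's theorem it equals $\int\e^{i\xi w}\,\dd\mu(\xi)$ for a finite positive measure $\mu$. Equation~\eqref{eq:curve} now gives the formula for $h$.

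The difference $U(y)-U(x)=\delta(x,y)-\im\ip{u(x)}{u(y)}$ is also homogeneous of degree $-1$. With $U(1)=0$ this means $U(xy)=U(x)+U(y)/x$. Exchanging $x$ and $y$ gives $U(x)(1-1/y)=U(y)(1-1/x)$, so $U(x)=a(1-1/x)$ for some real $a$. Since $1/x-1/y=2\sinh(w/2)/\sqrt{xy}$, the formula for $f$ follows. Conversely, Eq.~\eqref{eq:class} arises from Eq.~\eqref{eq:curve} with this $U$ and with $u(x)=x^{-1/2+i\xi}\in L^2(\mu)$, so it is admissible.

For the Poisson bracket, Eq.~\eqref{eq:poisson} gives
\begin{equation}
f(w)=-2\sinh(w/2)\tanh^2(w/2)=-2\sinh(w/2)-4\frac{\dd}{\dd w}\sech(w/2).
\end{equation}
The sine transform in Eq.~\eqref{eq:class} is bounded, which forces $a=-1$. Using $\sech(w/2)=2\int_0^\infty\sech(\pi\xi)\cos\xi w\,\dd\xi$, we are left with
\begin{equation}
\int\sin\xi w\,\dd\mu=\int\sin\xi w\,\dd\mu_C,\qquad\dd\mu_C=8\xi\sech(\pi\xi)\,\dd\xi\ \text{ on }\xi>0 .
\end{equation}
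The sine transform determines the odd part of a measure, so $\mu(E)-\mu(-E)=\mu_C(E)$ for every Borel set $E\subset(0,\infty)$. Thus $\mu\ge\mu_C$, and $\mu=\mu_C$ is allowed. The integrand of $h$ is nonnegative, so $\mu_C$ gives the pointwise smallest $\Gamma$. For small $w$ this integrand is $g_0(\xi)w^2+O(w^4)$, where
\begin{equation}\label{eq:g0}
g_0(\xi)=\tfrac12\xi^2+\tfrac18 .
\end{equation}
Therefore $\gamma_C=\int g_0\,\dd\mu_C=\int_0^\infty(\xi+4\xi^3)\sech(\pi\xi)\,\dd\xi$. Expanding $\sech$ in exponentials gives $\int_0^\infty\xi^{k-1}\sech(\pi\xi)\,\dd\xi=2(k-1)!\,\beta(k)/\pi^k$, and Eq.~\eqref{eq:gammaC} follows.

\section{Derivation of Observation~\ref{obs:main}}\label{app:main}

We again set $\kappa=1$ and write $S(w)=2\sinh(w/2)$. We will use the identities
\begin{equation}\label{eq:identities}
\frac{S(w)\tanh(w/4)}{\sqrt{xy}}=\frac{4\sinh^2(w/4)}{\sqrt{xy}}=\Big(\frac1{\sqrt x}-\frac1{\sqrt y}\Big)^2,\qquad\frac{\e^{w/2}}{\sqrt{xy}}=\frac1x .
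\end{equation}

We first express what the contrast says about $\mu$. Consider an admissible scale-free kernel whose real part is at most $\Gamma_c$. By Eqs.~\eqref{eq:class} and~\eqref{eq:data}, its measure satisfies
\begin{equation}
\int g\,\dd\mu\le\gamma,\qquad g(\xi)=\frac3{w_0^2}\Big[\frac{\sinh(w_0/2)}{w_0/2}-\frac{\sin\xi w_0}{\xi w_0}\Big].
\end{equation}
For real $z$ we have $1-(\sin z)/z\ge z^2/(6+2z^2)$. For $|z|\le2$ this follows from $1-(\sin z)/z\ge z^2/6-z^4/120$, and for $|z|\ge2$ the left-hand side is at least $1/2$. Together with $(\sinh z)/z\ge1+z^2/6$ this gives $g\ge g_0/(1+\xi^2w_0^2/3)$, and hence $1/g\le1/g_0+2w_0^2/3$. Consequently, for any measurable function $I(\xi)$,
\begin{equation}\label{eq:twobounds}
|I|\le A_1\,g_0\ \text{ and }\ |I|\le A_2\qquad\Longrightarrow\qquad\int|I|\,\dd\mu\le\gamma\Big(A_1+\frac23w_0^2A_2\Big).
\end{equation}

To prove Eq.~\eqref{eq:mainA}, we apply this to the admissible kernel $\Gamma_c$ itself, with $I=\cosh(w/2)-\cos\xi w$. We can take $A_2=2\e^{w/2}$. We can also take $A_1=16\sinh^2(w/4)$, because $\cosh(w/2)-1=2\sinh^2(w/4)$ and $1-\cos\xi w\le\xi^2w^2/2\le8\xi^2\sinh^2(w/4)$. With Eq.~\eqref{eq:identities} we obtain
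\begin{equation}
\sqrt{\Gamma_c(x,y)}\le2\sqrt\gamma\,\Big(\frac1{\sqrt x}-\frac1{\sqrt y}+\frac{w_0}{\sqrt x}\Big).
\end{equation}
Summing along the chain and inserting the result into Eq.~\eqref{eq:closure} gives Eq.~\eqref{eq:mainA}.

To prove Eq.~\eqref{eq:mainB}, consider first the kernel of Eq.~\eqref{eq:class} with a unit mass at $\xi$ and $a=-\xi$. It has Newtonian mean force and diffusion $g_0(\xi)/x^3$. Equation~\eqref{eq:dido} applied to it gives, for all real $\xi$ and all $w\ge0$,
\begin{equation}\label{eq:mode}
|\sin\xi w-\xi S(w)|\le\frac8\pi\,g_0(\xi)\,S(w)\tanh(w/4).
\end{equation}
Now let $a$ and $\mu$ represent the kernel $\Gamma'-i\delta$ of Observation~\ref{obs:many}, and put
\begin{equation}
\tau(\xi)=\frac{\int_0^{w_1}\sin\xi w\,\dd w}{\int_0^{w_1}S(w)\,\dd w}.
\end{equation}
Then $\eta=a+\int\tau\,\dd\mu$. Eliminating $a$ yields
\begin{equation}
f(w)=\eta\,S(w)+\int I\,\dd\mu,\qquad I(\xi)=\sin\xi w-\tau(\xi)S(w).
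\end{equation}
Integrating Eq.~\eqref{eq:mode} over $[0,w_1]$ gives $|\tau-\xi|\le(2/\pi)g_0w_1\le g_0w_1$, and $S(w)\ge w$ gives $|\tau|\le2/w_1$. Since $S(w)\le\e^{w/2}$ and $w_1\le1$, Eq.~\eqref{eq:twobounds} applies with
\begin{equation}
A_1=\frac8\pi S(w)\tanh(w/4)+w_1\e^{w/2},\qquad A_2=\frac{3\e^{w/2}}{w_1}.
\end{equation}
Hence $|f(w)|\le(8\gamma/\pi)S(w)\tanh(w/4)+\zeta\e^{w/2}$. Dividing by $\sqrt{xy}$ and using Eq.~\eqref{eq:identities} gives Eq.~\eqref{eq:mainB}.

Finally, we show that the constant is optimal. Take independent atoms, $\psi_n=\sum_i\psi(x_i,y_i)$, with the kernel used for Eq.~\eqref{eq:mode}. As $w_0=w_1\to0$ we have $\gamma\to g_0(\xi)$ and $\zeta\to0$, so Eq.~\eqref{eq:mainB} becomes Eq.~\eqref{eq:mode}. The same holds for Eq.~\eqref{eq:mainA} if the chain is then made arbitrarily fine. For $\xi=\pi/w$ and $w\to0$, both sides of Eq.~\eqref{eq:mode} tend to $\pi$. The bound also stays close to optimal at large separations. The nearer ball of Ref.~\cite{pnk} has $w=2.464$, and for $\xi=1.3$ the two sides of Eq.~\eqref{eq:mode} are $4.14$ and $4.25$.

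\end{document}
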